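\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\df}[1]{\textbf{\emph{#1}}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rrpp}{\rr_{>}}
\newcommand{\vv}[1]{{\boldsymbol{#1}}}
\newcommand{\mm}[1]{\mathbf{#1}}
\newcommand{\xx}{\vv x}
\newcommand{\yy}{\vv y}
\newcommand{\ff}{\vv f}
\newcommand{\hh}{\vv h}
\newcommand{\kk}{\kappa}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\WRz}{$\mathrm{WR}_0$}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{Im}

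\title{Uniqueness of weakly reversible and deficiency zero systems\\
from finitely many measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Different reaction networks can produce the same differential equations under mass-action kinetics. Craciun, Jin, and Yu proved that this does not happen among weakly reversible deficiency zero (\WRz) systems: if two of them have the same vector field, then they have the same reactions and rate constants. We determine how little of the vector field is needed for this conclusion. Two \WRz\ systems are identical if their vector fields agree to \emph{third order at a single point}, whatever the number $n$ of species. Two \WRz\ systems with integer complexes are identical if their vector fields agree at \emph{$n+3$ generic points}, which can be fixed in advance for all networks and rate constants. For weakly reversible systems of arbitrary deficiencies $\delta$ and $\delta'$, agreement to order $2\delta+2\delta'+3$, or at $n+2\delta+2\delta'+3$ generic points, forces dynamical equivalence. Both numbers are optimal for all $n$, $\delta$, and $\delta'$.
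\end{abstract}

\section{Introduction}
\label{sec:intro}

Under mass-action kinetics, a reaction network on $n$ species and a choice of rate constants define a system $\dot\xx=\ff(\xx)$ on the positive orthant. In applications one often has to go the other way, and infer the network from measurements of $\ff$. In general this cannot be done, because different networks can share a vector field~\cite{CraciunPantea}. It is therefore natural to search within a class of networks that are simple and have well understood dynamics. The standard such class consists of the \emph{weakly reversible} networks of \emph{deficiency zero}, abbreviated \WRz. For all rate constants, their systems have exactly one positive steady state in each invariant polyhedron, and it is asymptotically stable~\cite{HornJackson,Feinberg}.

Craciun, Jin, and Yu~\cite{CJY} proved that a dynamical system has at most one \WRz\ realization; the case of one linkage class is due to~\cite{Csercsik}, see also~\cite{Realizations}. Later work gave an algorithm that finds this realization~\cite{CJYalg}, and a uniqueness theorem for networks that have a \WRz\ realization for all rate constants~\cite{Buxton}. In deficiency one, uniqueness fails~\cite{Deshpande}, although weakly reversible realizations can still be found algorithmically~\cite{CDJ}. All of these results start from the complete vector field, that is, from the list of its monomials and their coefficients.

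An experiment gives much less: the rates $\ff(\xx)$ at a few compositions $\xx$, or the response to small perturbations of one state. Such data can be ambiguous even within the \WRz\ class. For example, the systems
\[
   \mathsf 0 \underset{1}{\overset{1}{\rightleftharpoons}} \mathsf{3X}
   \qquad\text{and}\qquad
   \mathsf X \underset{9}{\overset{9}{\rightleftharpoons}} \mathsf{2X}
\]
have vector fields $3-3x^3$ and $9x-9x^2$, whose difference is $3(1-x)^3$. They have the same positive steady state, and the same first and second derivatives there.

General methods show that some finite amount of data is enough. The difference of two \WRz\ vector fields has at most $4n$ monomials. The Vandermonde argument of sparse interpolation~\cite{BenOrTiwari} therefore tells the fields apart using derivatives up to order $4n-1$ or, for integer complexes, using $4n$ points. Sontag's theorem that $2r+1$ generic experiments identify $r$ parameters~\cite{Sontag} gives a bound quadratic in $n$. For the identification of rate constants in a known network see~\cite{Jeronimo}, and for the numerical recovery of networks see~\cite{Reyes}.

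We ask for the exact amount of data that determines a \WRz\ system, when its complexes, reactions, and rate constants are all unknown. \emph{Derivatives up to order three at any one point are enough} (Theorem~\ref{thm:jet}). Thus the example above, with one species, is already the worst case in every dimension. \emph{For integer complexes, the values at $n+3$ generic points are enough, and no set of $n+2$ points is} (Theorem~\ref{thm:points} and Corollary~\ref{cor:points}). Each result reaches the conclusion of the theorem of~\cite{CJY} from a weaker hypothesis. We prove both for all deficiencies: the difference of the vector fields of two weakly reversible systems of deficiencies $\delta$ and $\delta'$ is zero as soon as it vanishes
\[
   \text{to order } 2\delta+2\delta'+3 \text{ at one point,}
   \qquad\text{or}\qquad
   \text{at } n+2\delta+2\delta'+3 \text{ generic points.}
\]
Neither number can be lowered, for any $n$, $\delta$, and $\delta'$ (Proposition~\ref{prop:sharp}).

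Section~\ref{sec:background} fixes terminology and states the results that we quote. Section~\ref{sec:nec} contains the lower bounds, and Section~\ref{sec:structure} describes how deficiency and weak reversibility constrain the components of a vector field. We treat derivatives in Section~\ref{sec:jet}. Section~\ref{sec:interp} develops an interpolation estimate, which is applied to finite sets of points in Section~\ref{sec:points}.

\section{Background}
\label{sec:background}

We use the terminology of~\cite{CJY}; a general reference is~\cite{Feinberg}. We write $\rrpp^n$ for the positive orthant, $\zz_{\geq}^n$ for the non-negative integer vectors, $\xx^\yy=x_1^{y_1}\cdots x_n^{y_n}$, and $t_+=\max(t,0)$. For a finite set $A\subset\rr^n$, let
\[
   S(A)=\Span\{\yy'-\yy \colon \yy,\yy'\in A\}.
\]

\begin{defn}
A \df{reaction network} $G=(V,E)$ is a finite directed graph with $V\subset\rr^n$, without self-loops or isolated vertices. Its vertices are also called complexes, its edges reactions, and its connected components \df{linkage classes}. It is \df{weakly reversible} if each linkage class is strongly connected. If the linkage classes are $V_1,\dots,V_\ell$, then the \df{stoichiometric subspace} is $S=S(V_1)+\dots+S(V_\ell)$, and the \df{deficiency} is $\delta=|V|-\ell-\dim S$.
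\end{defn}

\begin{defn}
A \df{mass-action system} $(G,\vv\kk)$ is a network with a rate constant $\kk_{\yy\to\yy'}>0$ on each edge. Its \df{vector field} on $\rrpp^n$ is
\[
   \ff(\xx)=\sum_{\yy\to\yy'\in E}\kk_{\yy\to\yy'}\,\xx^\yy(\yy'-\yy).
\]
Two systems are \df{dynamically equivalent} if their vector fields are equal. They \df{agree to order $m$} at $\xx_0$ if their vector fields have the same partial derivatives of orders $0,1,\dots,m$ at $\xx_0$.
\end{defn}

Primes on $G$, $\vv\kk$, $S$, $\delta$, and $\ff$ always refer to a second system. The Jacobian matrix of $\ff$ is written $\mathrm D\ff$.

Let $\{\vv e_\yy\}$ be the standard basis of $\rr^V$, and let $\mm Y\colon\rr^V\to\rr^n$ send $\vv e_\yy$ to $\yy$. The vectors $\vv e_{\yy'}-\vv e_\yy$, with $\yy$ and $\yy'$ in the same linkage class, span a space $Z$ of dimension $|V|-\ell$. Since $\mm Y(Z)=S$,
\begin{equation}\label{eq:def}
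   \delta=\dim(Z\cap\ker\mm Y).
\end{equation}
The \df{Kirchhoff matrix} $\mm A_{\vv\kk}$ sends $\vv e_\yy$ to $\sum_{\yy\to\yy'\in E}\kk_{\yy\to\yy'}(\vv e_{\yy'}-\vv e_\yy)$. Its image lies in $Z$, and $\ff(\xx)=\mm Y\mm A_{\vv\kk}(\xx^\yy)_{\yy\in V}$. We quote two results from reaction network theory.

\begin{thm}[\cite{FeinbergHorn}]\label{thm:kernel}
The kernel of $\mm A_{\vv\kk}$ has a basis of non-negative vectors $\vv c_K$, one for each strongly connected component $K$ that no edge leaves. The support of $\vv c_K$ is exactly $K$.
\end{thm}

\begin{thm}[\cite{CJY}]\label{thm:CJY}
Two dynamically equivalent \WRz\ systems have the same network and the same rate constants.
\end{thm}

By a \df{polynomial} we mean a finite sum $\hh(\xx)=\sum_\yy\xx^\yy\vv u_\yy$ on $\rrpp^n$ with real exponent vectors, whose coefficients are scalars or vectors. Its \df{support} is $\{\yy\colon\vv u_\yy\neq\vv 0\}$. Distinct monomials are linearly independent on every non-empty open set, so the values of $\hh$ on such a set have the same span as its coefficients.

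\begin{defn}
The \df{components} of a vector polynomial $\hh$ are the scalar polynomials $\vv\xi\cdot\hh$, where $\vv\xi$ is a constant vector. They form a vector space $\cC(\hh)$. The \df{rank} of $\hh$ is $\dim\cC(\hh)$, which is also the dimension of the span of its coefficients.
\end{defn}

The words ``null'' and ``almost every'' refer to Lebesgue measure. A non-zero polynomial is real analytic, so its zero set is null. Choosing points one at a time and applying Fubini's theorem gives the following fact.

\begin{lem}\label{lem:generic}
Let $\mathcal P$ be a finite-dimensional space of scalar polynomials. For almost every $k$-tuple of points, the elements of $\mathcal P$ that vanish at these points form a space of dimension $(\dim\mathcal P-k)_+$.
\end{lem}

\section{On the data that determine a weakly reversible system}

Throughout this section, $\Delta=\delta+\delta'$. We begin with lower bounds, and then prove the matching upper bounds, first for derivatives and then for points.

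\subsection{Necessary conditions for uniqueness}
\label{sec:nec}

\begin{prop}\label{prop:sharp}
Let $n\geq1$ and $\delta,\delta'\geq0$. For each of the following conditions, there are weakly reversible systems of deficiencies $\delta$ and $\delta'$, with vertices in $\zz_{\geq}^n$, that satisfy it and are not dynamically equivalent.
\begin{enumerate}[label=(\roman*)]
\item Their vector fields are equal at $n+2\Delta+2$ arbitrarily prescribed points of $\rrpp^n$.
\item They agree to order $2\Delta+2$ at an arbitrarily prescribed point of $\rrpp^n$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $M=n+2\Delta+2$, and give each index $i=0,\dots,M$ the sign $(-1)^{n+1-i}$. Among the indices $0,\dots,n$, let $A$ be the set with positive sign and $B$ the set with negative sign. Both are non-empty. In increasing order, divide the remaining indices into $\delta$ consecutive pairs with signs $(+,-)$, one index $\beta$ with sign $+$, then $\delta'$ consecutive pairs with signs $(-,+)$, and the last index $\alpha=M$, with sign $-$.

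Take a non-zero $\vv v\in\zz^n$, and complete it to a basis of $\rr^n$ by $n-1=(|A|-1)+(|B|-1)$ integer vectors. Let $(\vv p_i)_{i\in A}$ consist of $|A|-1$ of these vectors and the negative of their sum. Define $(\vv p_i)_{i\in B}$ in the same way from the other $|B|-1$ vectors, and let $\vv p_i=\vv 0$ for $i>n$. For an integer $L\geq1$, set
\[
   \yy_i=Li\,\vv v+\vv p_i .
\]
Let $G$ be the union of the complete directed graphs on the points indexed by $A\cup\{\alpha\}$, by $B$, and by each of the first $\delta$ pairs. Let $G'$ be defined likewise from $B\cup\{\beta\}$, $A$, and the other $\delta'$ pairs. Isolated vertices are omitted. Both networks have stoichiometric subspace $\rr^n$, and $|V|-\ell$ equals $n+\delta$ for $G$ and $n+\delta'$ for $G'$. Their deficiencies are therefore $\delta$ and $\delta'$.

Let $P=\sum_i\mu_i\xx^{\yy_i}$ be any polynomial in which each $\mu_i$ is non-zero and has the sign given to $i$. We claim that $\ff-\ff'=P\vv v$ for suitable rate constants. Start, in both networks, with one large rate constant on all edges inside $A$ and inside $B$, and with zero on the other edges. The two vector fields are then equal. Let $\bar\yy$ be the centroid of $(\yy_i)_{i\in A}$. Then $\yy_\alpha-\bar\yy=\theta\vv v$ with $\theta>0$, so for $i\in A$,
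\[
   \theta\vv v=(\yy_\alpha-\yy_i)-\frac1{|A|}\sum_{j\in A}(\yy_j-\yy_i),
   \qquad
   -\theta\vv v=\frac1{|A|}\sum_{j\in A}(\yy_j-\yy_\alpha).
\]
These identities show how to change the rate constants of $G$ so as to add $\mu_i\xx^{\yy_i}\vv v$ to $\ff$ for every $i\in A\cup\{\alpha\}$. The edges into and out of $\yy_\alpha$ receive positive constants, and those inside $A$ stay positive because they started large. On each pair $\{i,i+1\}$ of $G$, the constants $\mu_i/L$ and $-\mu_{i+1}/L$ add $(\mu_i\xx^{\yy_i}+\mu_{i+1}\xx^{\yy_{i+1}})\vv v$. In the same way, $G'$ receives the remaining terms of $P\vv v$ with the opposite sign. This proves the claim.

For (i), let $\xx_1,\dots,\xx_M$ be the points, which we may assume distinct. Choose $\vv v$ so that the numbers $\tau_k=\vv v\cdot\log\xx_k$ are distinct, and label the points so that they increase. Consider the $M\times(M+1)$ matrix with entries $\xx_k^{\yy_i}=\exp(Li\tau_k)\,\xx_k^{\vv p_i}$. By the rearrangement inequality, each maximal minor is dominated by its diagonal term as $L\to\infty$, so all these minors are positive for large $L$. By Cramer's rule, the kernel contains a vector $(\mu_i)$ with the required alternating signs. The corresponding $P$ vanishes at all the points. Finally, translate all vertices into $\zz_{\geq}^n$, which multiplies $\ff$ and $\ff'$ by the same monomial.

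For (ii), let $c$ be the first coordinate of the point. Use the construction for one species, with $\vv v=1$, $L=1$, and $P=(c-x_1)^{2\Delta+3}$. Then add the reactions $\mathsf 0\rightleftharpoons\mathsf X_i$ for $i=2,\dots,n$ to both systems, with equal rate constants. This changes neither the deficiencies nor $\ff-\ff'$.
\end{proof}

The next two examples explain the remaining hypotheses of our theorems.

\begin{ex}\label{ex:notWR}
If neither system is weakly reversible, no order independent of $n$ is sufficient, even in deficiency zero. Let $\vv w_0,\dots,\vv w_{n-1}$ be a basis of $\rr^n$. Since Vandermonde matrices are invertible, there is a second basis $\vv w_n,\dots,\vv w_{2n-1}$ with
\[
   \sum_{i=0}^{n-1}i^k\vv w_i=\sum_{i=n}^{2n-1}i^k\vv w_i
   \qquad (k=0,\dots,n-1).
\]
The different vector fields $\sum_{i<n}x_1^i\vv w_i$ and $\sum_{i\geq n}x_1^i\vv w_i$ then agree to order $n-1$ at $(1,\dots,1)$. Each comes from $n$ reactions with linearly independent reaction vectors, hence from a network of deficiency zero.
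\end{ex}

\begin{ex}\label{ex:real}
If the vertices are allowed to vary continuously, $n+3$ points are not sufficient for $n\geq2$. Indeed, the \WRz\ systems on complete graphs with $n+1$ affinely independent vertices depend on $2n(n+1)$ real parameters. By invariance of domain, they cannot be distinguished by their values at fewer than $2n+2$ points.
\end{ex}

\subsection{Components of a mass-action vector field}
\label{sec:structure}

Small deficiency provides many components with few terms. Weak reversibility forces the support of every component to have large dimension in relation to its size. To prove this, identify $\vv\mu\in\rr^V$ with the polynomial $\sum_\yy\mu_\yy\xx^\yy$, and let $\cF$ be the row space of $\mm A_{\vv\kk}$.

\begin{lem}\label{lem:components}
Let $(G,\vv\kk)$ be a system of deficiency $\delta$ with vector field $\ff$.
\begin{enumerate}[label=(\roman*)]
\item The space $\cC(\ff)$ is a subspace of $\cF$ of codimension at most $\delta$.
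\item The space $\cC(\ff)$ is spanned by polynomials with at most $2\delta+2$ terms.
\item If $G$ is weakly reversible and $\yy\neq\yy'$ lie in one linkage class, then $\cF$ contains a polynomial with support $\{\yy,\yy'\}$.
\item If $G$ is weakly reversible and $A$ is the support of an element of $\cF$, then $|A|\leq2\dim S(A)+2\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
The space $\cC(\ff)$ is the row space of $\mm Y\mm A_{\vv\kk}$. Its codimension in $\cF$ is $\dim(\ran\mm A_{\vv\kk}\cap\ker\mm Y)$, so (i) follows from \eqref{eq:def}.

By Theorem~\ref{thm:kernel}, $\cF$ is the orthogonal complement of the vectors $\vv c_K$, whose supports are disjoint. Hence $\cF$ has a basis of polynomials with at most two terms. In the coordinates of this basis, $\cC(\ff)$ is the kernel of a matrix of rank at most $\delta$. Such a kernel is spanned by vectors with at most $\delta+1$ non-zero entries, which gives (ii).

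If $G$ is weakly reversible, the supports of the $\vv c_K$ are the linkage classes. This gives (iii), and shows that $A$ cannot meet a linkage class in exactly one vertex. So $A$ meets at most $|A|/2$ linkage classes, and the vectors of $Z$ supported in $A$ form a space of dimension at least $|A|/2$. The map $\mm Y$ sends this space into $S(A)$, with a kernel of dimension at most $\delta$ by \eqref{eq:def}. This proves (iv).
\end{proof}

We also need a lower bound on the rank of a difference of two vector fields. The \df{union} of two networks is the network $(V\cup V',E\cup E')$, whose stoichiometric subspace is $S+S'$.

\begin{lem}\label{lem:union}
Let $(G,\vv\kk)$ and $(G',\vv\kk')$ be weakly reversible, and let $\hat\delta$ be the deficiency of the union of $G$ and $G'$. Then $\rank(\ff-\ff')\geq\hat\delta-\Delta$.
\end{lem}

\begin{proof}
Let $s=\dim(S+S')$. A spanning forest of the union has $s+\hat\delta$ edges. By Lemma~\ref{lem:components}(iii), each of these edges is the support of a binomial in $\cF$ or in $\cF'$. Removing leaves one at a time shows that the binomials are linearly independent. Using Lemma~\ref{lem:components}(i), the inclusion $\cC(\ff')\subseteq\cC(\ff)+\cC(\ff-\ff')$, and $\rank\ff\leq s$, we obtain
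\[
   s+\hat\delta\leq\dim(\cF+\cF')\leq\dim\bigl(\cC(\ff)+\cC(\ff')\bigr)+\Delta
   \leq s+\rank(\ff-\ff')+\Delta. \qedhere
\]
\end{proof}

\subsection{Proof of uniqueness from derivatives at one point}
\label{sec:jet}

The following is an estimate of Cayley--Bacharach type, for which we claim no novelty. The case $m=2$ is in~\cite{LevinsonUllery}; for related bounds see~\cite{Bihan,LiLiu}. We include a short proof.

\begin{lem}\label{lem:CB}
Let $P$ be a non-zero scalar polynomial with support $B$, and let $m\geq2$. If all derivatives of $P$ of orders $0,\dots,m$ vanish at some $\xx_0\in\rrpp^n$, then $|B|\geq2\dim S(B)+m$.
\end{lem}

\begin{proof}
Write $P=\sum_{\yy\in B}\mu_\yy\xx^\yy$ and $d=\dim S(B)$. Let $L_k\subseteq\rr^B$ consist of the restrictions to $B$ of the ordinary polynomials in $\yy$ of degree at most $k$. Then $\dim L_1=d+1$. Applying products of the operators $x_i\,\partial/\partial x_i$ to $P$, we find that $\sum_\yy\mu_\yy\xx_0^\yy\varphi(\yy)=0$ for all $\varphi\in L_m$. Thus $L_1$ and $L_{m-1}$ are orthogonal for the non-degenerate bilinear form
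\[
   \langle\varphi,\psi\rangle=\sum_{\yy\in B}\mu_\yy\xx_0^\yy\,\varphi(\yy)\psi(\yy),
\]
and $\dim L_1+\dim L_{m-1}\leq|B|$. In particular $L_{m-1}\neq\rr^B$. If $L_k=L_{k+1}$, then the chain $L_1\subseteq L_2\subseteq\cdots$ is constant from $L_k$ on, so $L_k=\rr^B$ by polynomial interpolation. The chain therefore increases strictly up to $L_{m-1}$, and $\dim L_{m-1}\geq d+m-1$. It follows that $|B|\geq 2d+m$.
\end{proof}

\begin{thm}\label{thm:jet}
Consider two mass-action systems of deficiencies $\delta$ and $\delta'$, at least one of which is weakly reversible. If they agree to order $2\delta+2\delta'+3$ at some point of $\rrpp^n$, then they are dynamically equivalent. In particular, two \WRz\ systems that agree to order three at one point have the same network and the same rate constants.
\end{thm}

\begin{proof}
Say $G$ is weakly reversible. By Lemma~\ref{lem:components}(ii), $\rr^n$ is spanned by the vectors $\vv\xi$ for which $\vv\xi\cdot\ff'$ has at most $2\delta'+2$ terms (possibly none). It is enough to show that $\vv\xi\cdot\ff=\vv\xi\cdot\ff'$ for each such $\vv\xi$.

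Let $A$, $A'$, and $B$ be the supports of $\vv\xi\cdot\ff$, of $\vv\xi\cdot\ff'$, and of their difference. Suppose that $B\neq\emptyset$. Let $c=|A\setminus B|$ be the number of terms that cancel. Each of them belongs to both $A$ and $A'$, so $|B|\leq|A|+|A'|-2c$. Also $\dim S(A)\leq\dim S(B)+c$. By Lemma~\ref{lem:components}(iv),
\[
   |B|\leq\bigl(2\dim S(B)+2c+2\delta\bigr)+(2\delta'+2)-2c=2\dim S(B)+2\Delta+2 .
\]
This contradicts Lemma~\ref{lem:CB} with $m=2\Delta+3$. Hence $\ff=\ff'$, and the last assertion follows from Theorem~\ref{thm:CJY}.
\end{proof}

\subsection{Vector polynomials that vanish at generic points}
\label{sec:interp}

On a space of polynomials with values in $\rr^q$, a generic point may impose fewer than $q$ conditions. We now bound the total shortfall. The argument is modeled on the classical lemmas of Terracini and Palatini about secant varieties; see~\cite{Zak}.

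Let $\Gamma\subset\rr^n$ be finite, let $(U_\yy)_{\yy\in\Gamma}$ be subspaces of a finite-dimensional real vector space, and let
\begin{equation}\label{eq:L}
   \cL=\Bigl\{\sum_{\yy\in\Gamma}\xx^\yy\vv u_\yy\colon\vv u_\yy\in U_\yy\Bigr\}.
\end{equation}
For a tuple $X=(\xx_1,\dots,\xx_k)$, let $\cL(X)$ be the subspace of elements that vanish at all $\xx_i$. Let $\lambda_k$ be the least value of $\dim\cL(X)$ over all $k$-tuples, and let $\Omega_k$ be the set of tuples that attain it. The space $\cL(X)$ is the kernel of a matrix that is analytic in $X$, so $\Omega_k$ is open and has null complement. By Cramer's rule, there are finitely many analytic maps on $(\rrpp^n)^k$ whose values at $X$ lie in $\cL(X)$, and span it whenever $X\in\Omega_k$.

Define $T_k(\cL)$ to be the span of the coefficients of all elements of $\cL(X)$, for all $X\in\Omega_k$. An analytic function that vanishes on a non-null set is zero. Hence
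\begin{equation}\label{eq:nonnull}
   \text{$T_k(\cL)$ does not change if $X$ is restricted to a non-null subset of $\Omega_k$.}
\end{equation}

\begin{lem}\label{lem:interp}
Let $N\geq1$. Suppose that $T=T_N(\cL)$ has dimension $q\geq1$ and contains every $U_\yy$. Let $r$ be an integer such that $\cL(X)$ contains an element of rank at least $r$ for all $X$ in a non-null set of $N$-tuples. Then
\[
   \dim\cL>qN-\frac{z(z+1)}2
\]
for some integer $z\geq0$ that satisfies
\[
   z\leq(q-2)_+
   \qquad\text{and}\qquad
   z\leq q-r+\bigl(|\Gamma|-N-\dim S(\Gamma)\bigr)_+ .
\]
\end{lem}

\begin{proof}
Let $t_k=\lambda_k-\lambda_{k+1}$, and set $z=q-t_{N-1}$. We first show that
\begin{equation}\label{eq:strict}
   q\geq t_{k-1}\geq\min(q,t_k+1)\qquad(1\leq k\leq N).
\end{equation}
For a tuple $X$ and a point $\xx$, let $E(X;\xx)=\{\hh(\xx)\colon\hh\in\cL(X)\}\subseteq T$. Choose a product of $k+1$ open balls on which every subtuple of $(X,\xx)=(\xx_1,\dots,\xx_k,\xx)$ lies in the appropriate set $\Omega_j$. On this product, $E(X;\xx)$ has dimension $t_k$. If $X^{(i)}$ denotes $X$ with $\xx_i$ deleted, then $E(X;\xx)$ is contained in $E(X^{(i)};\xx)$, which has dimension $t_{k-1}$. Thus $t_k\leq t_{k-1}\leq q$.

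Suppose that $t_k=t_{k-1}$. Then $E(X;\xx)=E(X^{(i)};\xx)$ for every $i$, so on the product $E(X;\xx)$ depends on none of the $\xx_i$. The space $\cL$ is invariant under positive rescaling of the variables, so $E(X;\xx)$ is unchanged when all $k+1$ points are rescaled in the same way. After shrinking the balls, $E(X;\xx)$ is therefore a constant subspace $E_0$. For $X$ in an open set, every element of $\cL(X)$ now takes values in $E_0$ on a ball, and so has all its coefficients in $E_0$. The same holds for the $N$-tuples that extend such an $X$. By \eqref{eq:nonnull}, $T\subseteq E_0$, that is, $t_k=q$. This proves \eqref{eq:strict}.

Since $T\neq0$, we have $\lambda_N\geq1$. A non-zero polynomial is non-zero at some point, so also $t_N\geq1$. Now \eqref{eq:strict} gives $0\leq z\leq(q-2)_+$, and $t_{N-1-i}\geq q-(z-i)_+$ for $0\leq i<N$. Consequently
\[
   \dim\cL=\lambda_N+\sum_{k=0}^{N-1}t_k\geq1+qN-\frac{z(z+1)}2 .
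\]

It remains to prove the second bound on $z$. For a fixed $\xx_N$, the scalar polynomials supported in $\Gamma$ whose value and gradient vanish at $\xx_N$ form a space of dimension $|\Gamma|-1-\dim S(\Gamma)$. By Lemma~\ref{lem:generic}, for almost every $X=(\xx_1,\dots,\xx_N)$, those that also vanish at the other points form a space of dimension
\[
   \epsilon=\bigl(|\Gamma|-N-\dim S(\Gamma)\bigr)_+ .
\]
Choose such an $X$ for which, in addition, $X\in\Omega_N$, $X^{(N)}\in\Omega_{N-1}$, and some $\hh\in\cL(X)$ has rank at least $r$. The linear map that sends a component of $\hh$ to its gradient at $\xx_N$ has a kernel of dimension at most $\epsilon$. So $\rank\mathrm D\hh(\xx_N)\geq r-\epsilon$.

Extend $\hh$ to an analytic family $\hh_{\vv p}\in\cL(\xx_1,\dots,\xx_{N-1},\vv p)$ with $\hh_{\xx_N}=\hh$. Differentiating the identity $\hh_{\vv p}(\vv p)=\vv 0$ at $\vv p=\xx_N$ gives
\[
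   \frac{\partial\hh}{\partial x_i}(\xx_N)=-\vv g_i(\xx_N),
   \qquad\text{where}\quad
   \vv g_i=\frac{\partial\hh_{\vv p}}{\partial p_i}\Big|_{\vv p=\xx_N}\in\cL(X^{(N)}).
\]
Thus the columns of $\mathrm D\hh(\xx_N)$ lie in $E(X^{(N)};\xx_N)$, which has dimension $t_{N-1}=q-z$. We conclude that $q-z\geq r-\epsilon$.
\end{proof}

\subsection{Proof of uniqueness from finitely many points}
\label{sec:points}

Lemma~\ref{lem:union} says that the difference of two weakly reversible vector fields has large rank. The next proposition says that such a polynomial cannot vanish at many generic points. In the application, the sets $\Gamma_i$ are the linkage classes of the union of the two networks.

\begin{prop}\label{prop:rank}
Let $\Gamma_1,\dots,\Gamma_\ell\subset\rr^n$ be disjoint finite sets with $|\Gamma_i|=a_i+1\geq2$. Let $\cL$ be the space \eqref{eq:L} on their union, with $U_\yy=S(\Gamma_i)$ for $\yy\in\Gamma_i$. For an integer $\Delta\geq0$, put
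\[
   s=\dim\sum_iS(\Gamma_i),\qquad D=\sum_ia_i-s-\Delta,\qquad N=s+2\Delta+3 .
\]
Then for almost every $N$-tuple $X$, the space $\cL(X)$ contains no non-zero element of rank at least $D$.
\end{prop}

\begin{proof}
Order the sets so that $a_1\geq\dots\geq a_\ell$. Let $\nu=s+\Delta$, so that $\sum_ia_i=\nu+D$ and $N=\nu+\Delta+3$. Suppose that for all $X$ in a non-null set there is a non-zero $\hh_X\in\cL(X)$ of rank at least $D$. We will show that there must be one large set $\Gamma_1$ and many small ones, and then reach a contradiction by discarding some of the small ones.

\medskip\noindent\emph{Step 1: projections.}
For $I\subseteq\{1,\dots,\ell\}$, let $\Gamma_I=\bigcup_{i\in I}\Gamma_i$ and $j=j(I)=\sum_{i\in I}a_i-\nu$. Then
\begin{equation}\label{eq:size}
   |\Gamma_I|-N=j+|I|-\Delta-3 .
\end{equation}
Suppose that $j\geq1$. The subspace $Q=\sum_{i\notin I}S(\Gamma_i)$ has dimension at most $\sum_{i\notin I}a_i=D-j$. Modulo $Q$, the polynomial $\hh_X$ is therefore supported in $\Gamma_I$ and has rank at least $j$. Fix coordinates on $\rr^n/Q$; there are finitely many ways to select $j$ of them. Hence there is a linear map $\pi_I\colon\rr^n\to\rr^j$, independent of $X$ and vanishing on $Q$, such that
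\begin{equation}\label{eq:proj}
   \text{$\pi_I\hh_X$ is supported in $\Gamma_I$ and has rank $j$, for $X$ in a non-null set.}
\end{equation}
The components of $\pi_I\hh_X$ vanish on $X$, so Lemma~\ref{lem:generic} gives $j\leq|\Gamma_I|-N$. By \eqref{eq:size}, $|I|\geq\Delta+3$. In particular,
\begin{equation}\label{eq:two}
   \sum_{i\in I}a_i\leq\nu\qquad\text{whenever }|I|\leq2 .
\end{equation}

\medskip\noindent\emph{Step 2: one large set and many small ones.}
Let $T=T_N(\cL)$ and $q=\dim T$. Then $\max(1,D)\leq q\leq s$. Put
\[
   \rho_i=\dim\bigl(T\cap S(\Gamma_i)\bigr),\qquad J=\{i\colon\rho_i\geq1\},\qquad
   \omega=q-D,\qquad g=|J|-\Delta-3 .
\]
Let $\cL^*$ be the space \eqref{eq:L} on $\Gamma_J$, with $U_\yy=T\cap S(\Gamma_i)$ for $\yy\in\Gamma_i$. For almost every $X$ we have $\cL^*(X)=\cL(X)$, so $T_N(\cL^*)=T$ by \eqref{eq:nonnull}. Since $j(J)\leq D$, equation \eqref{eq:size} gives $|\Gamma_J|-N\leq D+g$. Lemma~\ref{lem:generic}, applied to the components of $\hh_X$, gives $|\Gamma_J|-N\geq\max(1,D)$. Thus $g\geq0$, and also $\omega\geq0$.

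Apply Lemma~\ref{lem:interp} to $\cL^*$ with $r=D$. Since $T\subseteq S(\Gamma_J)$, the resulting integer satisfies
\begin{equation}\label{eq:z}
   z\leq\omega+(D+g-q)_+=\max(\omega,g).
\end{equation}

Next we bound $\dim\cL^*$ from above. The summation map $\bigoplus_iS(\Gamma_i)\to\rr^n$ has a kernel of dimension at most $\sum_ia_i-s=D+\Delta$, and it sends $\bigoplus_i(T\cap S(\Gamma_i))$ into $T$. Hence $\sum_i\rho_i\leq q+D+\Delta$. Let
\[
   \sigma=\max(a_1,\nu/2),\qquad b=\nu-\sigma .
\]
Then $a_1\leq\sigma$ and $b\leq\sigma$. By \eqref{eq:two} and the ordering, $a_i\leq b$ for all $i\geq2$; as $\ell\geq|J|\geq3$, this gives $b\geq1$. Using $\rho_1\leq q$, we obtain
\begin{align*}
   \dim\cL^*&=|\Gamma_J|+\sum_{i\in J}(a_i+1)(\rho_i-1)\\
   &\leq(\nu+D+|J|)+(b+1)(q+D+\Delta-|J|)+(\sigma-b)(q-1)\\
   &=q(\nu+3)+\Delta-(b+2)\omega-b(g+1)\\
   &\leq qN-b(\omega+g+1).
\end{align*}
Comparing with Lemma~\ref{lem:interp} and using \eqref{eq:z}, we find $z(z+1)/2>b(\omega+g+1)\geq b(z+1)$. Therefore $z>2b$.

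Since $z\leq q\leq\nu$, it follows that $b<\nu/2$. So $\sigma=a_1$, and $b$ is an integer. Modulo $\sum_{i\geq2}S(\Gamma_i)$, every element of $\cL(X)$ is supported in $\Gamma_1$, which has fewer than $N$ points. By Lemma~\ref{lem:generic} and \eqref{eq:nonnull}, $T\subseteq\sum_{i\geq2}S(\Gamma_i)$. Thus $q\leq\sum_{i\geq2}a_i=D+b$, that is, $\omega\leq b$. Now \eqref{eq:z} forces $g>2b$, and so $\ell\geq2b+4$.

\medskip\noindent\emph{Step 3: keeping only the smallest sets.}
For $m=b+2$ or $m=2b+2$, let $I$ consist of the index $1$ and the last $m$ indices. Then
\[
   j_m=j(I)=\sum_{i>\ell-m}a_i-b\geq2 .
\]
Let $\cL_m$ be the space \eqref{eq:L} on $\Gamma_I$, with $U_\yy=\pi_I(S(\Gamma_i))$ for $\yy\in\Gamma_i$. By \eqref{eq:proj}, Lemma~\ref{lem:interp} applies to $\cL_m$ with $q=r=j_m$. Let $d=\dim S(\Gamma_1)$. Since $\pi_I$ maps $S(\Gamma_I)$ onto $\rr^{j_m}$, we have $\dim S(\Gamma_I)\geq\max(j_m,d)$. In view of \eqref{eq:size}, the resulting integer $z_m$ satisfies
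\begin{equation}\label{eq:zm}
   z_m\leq j_m-2,\qquad z_m\leq\bigl(j_m+m-2-\max(j_m,d)\bigr)_+ .
\end{equation}
For $1\leq a\leq b$ we have $a(a+1)\leq(b+2)a-b$. Hence
\begin{align*}
   \dim\cL_m&\leq(\sigma+1)\min(j_m,d)+\sum_{i>\ell-m}a_i(a_i+1)\\
   &\leq(\sigma+1)\min(j_m,d)+(b+2)(j_m+b)-bm\\
   &=j_m(\nu+3)-(\sigma+1)(j_m-d)_+-b(m-b-2).
\end{align*}
As $N\geq\nu+3$, Lemma~\ref{lem:interp} yields
\begin{equation}\label{eq:last}
   \frac{z_m(z_m+1)}2>(\sigma+1)(j_m-d)_++b(m-b-2).
\end{equation}

Take first $m=b+2$. Then \eqref{eq:last} gives $z_m\geq1$, so by \eqref{eq:zm},
\[
   j_{b+2}\geq3\qquad\text{and}\qquad j_{b+2}\geq d-b+1 .
\]
The first inequality says that the last $b+2$ numbers $a_i$ are not all equal to $1$. All earlier ones are then at least $2$, so
\[
   j_{2b+2}\geq j_{b+2}+2b\geq d+b+1 .
\]
Now take $m=2b+2$. By \eqref{eq:zm}, $z_m\leq2b$, and \eqref{eq:last} gives
\[
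   b(2b+1)>(\sigma+1)(b+1)+b^2\geq(b+1)^2+b^2 ,
\]
which is false. This contradiction completes the proof.
\end{proof}

We can now prove the second main result. The exceptional set in it does not depend on the rate constants, so these may be chosen with knowledge of the points.

\begin{thm}\label{thm:points}
Let $G$ and $G'$ be weakly reversible networks in $\rr^n$ of deficiencies $\delta$ and $\delta'$, and let
\[
   N\geq\dim(S+S')+2\delta+2\delta'+3 .
\]
Then almost every tuple $(\xx_1,\dots,\xx_N)$ of points of $\rrpp^n$ has the following property. For all rate constants $\vv\kk$ and $\vv\kk'$, if $\ff(\xx_k)=\ff'(\xx_k)$ for $k=1,\dots,N$, then $(G,\vv\kk)$ and $(G',\vv\kk')$ are dynamically equivalent.
\end{thm}

\begin{proof}
We may assume that $N$ equals the stated bound. Apply Proposition~\ref{prop:rank} to the linkage classes $\Gamma_i$ of the union of $G$ and $G'$. Then $s=\dim(S+S')$ and $D=\hat\delta-\Delta$. The space $\cL$ depends only on the two networks, and it contains $\ff-\ff'$ for all rate constants. By Lemma~\ref{lem:union}, $\rank(\ff-\ff')\geq D$. So for $X$ outside the null set of Proposition~\ref{prop:rank}, $\ff-\ff'\in\cL(X)$ implies $\ff=\ff'$.
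\end{proof}

\begin{cor}\label{cor:points}
Let $n\geq1$ and $\delta\geq0$, and let $X$ be a tuple of $n+4\delta+3$ points of $\rrpp^n$ whose coordinates are algebraically independent over $\mathbb Q$. Two weakly reversible systems with vertices in $\zz_{\geq}^n$ and deficiency at most $\delta$ are dynamically equivalent if their vector fields are equal on $X$. No set with fewer points has this property.

In particular, the least number of points at which the values of the vector field determine the network and the rate constants of every \WRz\ system with vertices in $\zz_{\geq}^n$ is exactly $n+3$.
\end{cor}

\begin{proof}
Fix two such networks. Consider the set of tuples on which, for some rate constants, their vector fields are equal without being identical. By the Tarski--Seidenberg theorem, this set is a Boolean combination of finitely many polynomial inequalities with rational coefficients. If it contained $X$, it would contain a neighborhood of $X$, because no non-zero polynomial with rational coefficients vanishes at $X$. But the set is null by Theorem~\ref{thm:points}. The lower bound is Proposition~\ref{prop:sharp}(i), and the last assertion follows from Theorem~\ref{thm:CJY}.
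\end{proof}

Almost every tuple satisfies the hypothesis of Corollary~\ref{cor:points}. For an explicit one, take as coordinates the numbers $\exp(\sqrt p)$ for distinct primes $p$. These are algebraically independent by the Lindemann--Weierstrass theorem.

\section{Discussion}

We have shown that a \WRz\ system is determined by its Taylor polynomial of degree three at any positive state and, if its complexes are integer vectors, by its rates at $n+3$ states chosen in advance. Each unit of deficiency, in either of the two systems being compared, costs exactly two more orders or two more points. In positive deficiency the conclusion cannot be stronger than dynamical equivalence, since weakly reversible realizations are then no longer unique~\cite{CJY,Deshpande}.

These are statements about exact data. We have not estimated the sensitivity to noise, and the proofs do not give an efficient way to recover the vector field, which could then be passed to the algorithm of~\cite{CJYalg}. Theorem~\ref{thm:jet} allows arbitrary real vertices, and by Theorem~\ref{thm:points} almost every set of $n+3$ points works for all \WRz\ systems with vertices in a prescribed countable set. When the vertices range over all of $\rr^n$, Example~\ref{ex:real} shows that at least $2n+2$ points are needed; we do not know the exact number in that case.

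\begin{thebibliography}{99}

\bibitem{BenOrTiwari}
M.~Ben-Or and P.~Tiwari,
\emph{A deterministic algorithm for sparse multivariate polynomial interpolation},
Proceedings of the 20th ACM Symposium on Theory of Computing (1988), 301--309.

\bibitem{Bihan}
F.~Bihan, A.~Dickenstein, and J.~Forsg{\aa}rd,
\emph{Sparse systems with high local multiplicity}, arXiv:2402.08410.

\bibitem{Buxton}
N.~Buxton, G.~Craciun, A.~Deshpande, and C.~Pantea,
\emph{Weakly reversible deficiency zero realizations of reaction networks}, arXiv:2502.17461.

\bibitem{CDJ}
G.~Craciun, A.~Deshpande, and J.~Jin,
\emph{Weakly reversible deficiency one realizations of polynomial dynamical systems: an algorithmic perspective}, arXiv:2303.09445.

\bibitem{CJY}
G.~Craciun, J.~Jin, and P.~Y. Yu,
\emph{Uniqueness of weakly reversible and deficiency zero realizations of dynamical systems},
Mathematical Biosciences \textbf{342} (2021), 108720; arXiv:2010.04316.

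\bibitem{CJYalg}
G.~Craciun, J.~Jin, and P.~Y. Yu,
\emph{An algorithm for finding weakly reversible deficiency zero realizations of polynomial dynamical systems}, arXiv:2205.14267.

\bibitem{Realizations}
G.~Craciun, M.~D. Johnston, G.~Szederk\'enyi, E.~Tonello, J.~T\'oth, and P.~Y. Yu,
\emph{Realizations of kinetic differential equations},
Mathematical Biosciences and Engineering \textbf{17} (2020), 862--892.

\bibitem{CraciunPantea}
G.~Craciun and C.~Pantea,
\emph{Identifiability of chemical reaction networks},
Journal of Mathematical Chemistry \textbf{44} (2008), 244--259.

\bibitem{Csercsik}
D.~Csercsik, G.~Szederk\'enyi, and K.~M. Hangos,
\emph{Parametric uniqueness of deficiency zero reaction networks},
Journal of Mathematical Chemistry \textbf{50} (2012), 1--8.

\bibitem{Deshpande}
A.~Deshpande,
\emph{Source-only realizations, weakly reversible deficiency one networks and dynamical equivalence}, arXiv:2205.00801.

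\bibitem{Feinberg}
M.~Feinberg, \emph{Foundations of Chemical Reaction Network Theory}, Springer, 2019.

\bibitem{FeinbergHorn}
M.~Feinberg and F.~Horn,
\emph{Chemical mechanism structure and the coincidence of the stoichiometric and kinetic subspaces},
Archive for Rational Mechanics and Analysis \textbf{66} (1977), 83--97.

\bibitem{HornJackson}
F.~Horn and R.~Jackson, \emph{General mass action kinetics},
Archive for Rational Mechanics and Analysis \textbf{47} (1972), 81--116.

\bibitem{Jeronimo}
G.~Jeronimo, M.~P\'erez Mill\'an, and P.~Solern\'o,
\emph{Identifiability from a few species for a class of biochemical reaction networks}, arXiv:1811.08336.

\bibitem{LevinsonUllery}
J.~Levinson and B.~Ullery,
\emph{A Cayley--Bacharach theorem and plane configurations}, arXiv:2102.08525.

\bibitem{LiLiu}
H.~Li and X.~Liu,
\emph{Sharp bounds for minimal dependencies of linear-form powers}, arXiv:2606.24349.

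\bibitem{Reyes}
A.~Reyes-Velazquez, S.~G\"uttel, I.~Larrosa, and J.~Latz,
\emph{Data-driven discovery of chemical reaction networks}, arXiv:2602.11849.

\bibitem{Sontag}
E.~D. Sontag,
\emph{For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification},
Journal of Nonlinear Science \textbf{12} (2002), 553--583.

\bibitem{Zak}
F.~L. Zak, \emph{Tangents and Secants of Algebraic Varieties},
Translations of Mathematical Monographs 127, American Mathematical Society, 1993.

\end{thebibliography}

\end{document}
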